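\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\O{\mathcal O}
\def\C{\mathbb C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\SHom}{\mathcal Hom}
\newcommand{\SEnd}{\mathcal End}

\title{Stability and indecomposability of general direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $\pi:X\to Y$ is any degree-$r$ cover of a smooth complex projective curve of genus $g\geq 2$, and $r\leq \max(4g-2,\,g^2/40)$, then the direct image of a general vector bundle on $X$ is stable. This proves Beauville's conjecture in a range of degrees quadratic in the genus; the range previously known for arbitrary covers was linear. We also show that for every cover of such a curve, of any degree, the direct image of a general vector bundle is indecomposable.
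\end{abstract}

\section{Introduction}

Let $\pi:X\to Y$ be a finite morphism of degree $r$ between smooth connected complex projective curves, and let $g$ be the genus of $Y$. Direct images are a basic source of vector bundles on $Y$; for instance, a general bundle is the direct image of a line bundle on a suitable cover \cite{BNR}. When the cover is prescribed, special bundles such as $\O_X$ usually have unstable direct image. Beauville predicted that general bundles behave better:

\begin{conj}[\cite{Beauville}; see also \cite{BeauvilleSurvey}]
\label{conj}
If $g\geq 2$ and $W$ is a general vector bundle of given rank and degree on $X$, then $\pi_*W$ is stable.
\end{conj}

Beauville treated \'etale covers, and line bundles whose Euler characteristic is at most about $g+g^2/r$ in absolute value. The latter case accounts for line bundles of every degree when $r$ is below about $(1+\sqrt3)g$. Coskun, Larson and Vogt \cite{CLV} proved the conjecture for a general member of each component of the Hurwitz space, and their recent survey \cite[Remark~6.7]{CLVsurvey} records the case of an arbitrary cover as open. (For the Frobenius morphism of a curve in characteristic $p$, the direct image of every stable bundle is stable; see \cite{MP,Sun}.)

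In this paper, we prove the conjecture for all covers whose degree is at most a constant times $g^2$, with no condition on their ramification or monodromy:

\begin{thm}[Theorems \ref{linear}, \ref{quadratic} and \ref{higher}]
\label{main}
Let $g\geq 2$. If
$$
r\leq \max\bigl(4g-2,\ g^2/40\bigr),
$$
then Conjecture \ref{conj} holds for $\pi$, in every rank and every degree. For bundles of rank $k$, one may replace $g$ by $k(g-1)+1$ in this inequality.
\end{thm}

In particular, the conjecture holds for all covers of degree at most $6$, and it holds for an arbitrary cover in every rank $k\geq \sqrt{40r}/(g-1)$. Along the way we prove a consequence of the conjecture with no restriction on $r$:

\begin{thm}[Theorem \ref{indec}]
Let $g\geq 2$. For every cover $\pi$, the direct image of a general vector bundle of any rank and degree is indecomposable.
\end{thm}

The quadratic bound is obtained as follows. If $\pi_*L$ is not stable for a general line bundle $L$, it has a canonical destabilizing subbundle $E_L$. For $x,x'\in X$, the bundles $\pi_*L$ and $\pi_*L(x-x')$ have the same generic fiber, so $E_{L(x-x')}$ gives a second subbundle of $\pi_*L$ of nearly the same degree. By taking sums and intersections we run a Euclidean algorithm on the ranks of such subbundles, while keeping control of their degrees. If it reaches a subbundle or quotient of small rank, we contradict a slope bound (Proposition \ref{gap}). If it stops earlier, we obtain a family of effective divisor classes on $Y$ whose dimension exceeds their degree (Proposition \ref{terminal}).

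\begin{rem}
We do not settle Conjecture \ref{conj} for covers of larger degree; Section \ref{larger} records what our arguments give there. Beauville also formulated a semistability conjecture for $g=1$, which we do not discuss.
\end{rem}

\section{Preliminaries}

Throughout, $g\geq 2$, $r\geq 2$, and $h$ is the genus of $X$. We use the standard properties of semistability in characteristic $0$: it is an open condition, and it is preserved by finite pullback and by tensor products. A subbundle is a saturated subsheaf.

\subsection{Direct images}

For a line bundle $L$ of degree $d$ on $X$, write $V_L=\pi_*L$. By Riemann--Roch, its slope is
$$
\mu_d=\frac{d+1-h}{r}+g-1 .
$$
Duality for $\pi$ gives
\begin{equation}
\label{dual}
V_L^\vee\cong \pi_*(L^{-1}\otimes\omega_{X/Y}),
\end{equation}
so the dual of a general direct image is again a general direct image. If $y\in Y$ is not a branch point, the fiber of $V_L$ at $y$ is $\bigoplus_{\pi(x)=y}L_x$.

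\begin{lem}
\label{position}
Let $T\neq 0$ and $S\neq V_L$ be subbundles of $V_L$. For all but finitely many $x\in X$, the projection $T_{\pi(x)}\to L_x$ is nonzero, and $L_x\not\subset S_{\pi(x)}$.
\end{lem}

\begin{proof}
The map $\pi^*T\to L$ is nonzero by adjunction, and $X$ is irreducible. This gives the first claim. The second is the first, applied to $(V_L/S)^\vee\subset V_L^\vee$.
\end{proof}

\subsection{Sums of curves in abelian varieties}

An irreducible curve in an abelian variety $A$ \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety.

\begin{lem}
\label{sum}
If $C$ generates $A$ and $\Sigma\subsetneq A$ is an irreducible closed subvariety, then $\dim(\Sigma+C)=\dim\Sigma+1$.
\end{lem}

\begin{proof}
Otherwise $\Sigma+c=\Sigma+C$ for all $c\in C$. Then $\Sigma$ is invariant under $C-C$, hence under $A$.
\end{proof}

\subsection{Subsheaves of small rank}

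Raynaud \cite{Raynaud} showed that a semistable bundle of slope at most $h-1$ on $X$ can have sections after every degree-zero twist. The following elementary lemma, for which we claim no novelty, bounds this phenomenon in terms of the rank.

\begin{lem}
\label{window}
Let $G$ be a semistable bundle of rank $t$ on $X$. If $H^0(G\otimes L)\neq0$ for all $L\in\Pic^e(X)$, then $\mu(G)+e>h-t$.
\end{lem}

\begin{proof}
Let $a_j$ be the value of $h^0(G\otimes L)$ for general $L\in\Pic^j(X)$. Let $G_L\subset G$ be the subbundle such that $G_L\otimes L$ is generically generated by $H^0(G\otimes L)$. Evaluating sections at a general point shows that $\rk G_L=a_j-a_{j-1}=:f_j$ for general $L$ of degree $j$. Since $G_L\subset G_{L(x)}$, we have
$$
1\leq f_e\leq f_{e+1}\leq\dots\leq f_{e+t}\leq t .
$$
Thus $f_j=f_{j+1}$ for some $j$ with $e\leq j\leq e+t-1$.

Fix a general $L$ of this degree $j$, and put $H=G_L$. For general $x\in X$ we have $G_{L(x)}=H$, and so
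$$
h^0(H\otimes L(x))-h^0(H\otimes L)=a_{j+1}-a_j=\rk H .
$$
By Riemann--Roch and Serre duality, every section of $H^\vee\otimes L^{-1}\otimes\omega_X$ vanishes at the general point $x$. Hence $H^1(H\otimes L)=0$ and $\chi(H\otimes L)=a_j>0$. It follows that $\mu(G)+j\geq\mu(H)+j>h-1$.
\end{proof}

\begin{lem}
\label{smallrank}
Suppose that for general $L\in\Pic^d(X)$, the bundle $V_L$ has a subsheaf of rank $j\geq 1$ and slope at least $\nu$. Then
$$
\mu_d-\nu>g-1-gj^2/r .
$$
\end{lem}

\begin{proof}
Such a subsheaf contains a stable bundle of some rank $t\leq j$ and slope $\nu'\geq\nu$. There are countably many possibilities for $(t,\nu')$, so one of them occurs for a Zariski dense set of $L$. Stable bundles with these invariants are parametrized by a scheme of finite type of dimension $p=t^2(g-1)+1$, and the closed locus of pairs $(G,L)$ with $\Hom(G,V_L)\neq0$ dominates $\Pic^d(X)$. Hence for some fixed $G$, the set
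$$
\{L\in\Pic^d(X): H^0(\pi^*G^\vee\otimes L)\neq0\}
$$
is nonempty and has a component of codimension at most $p$. Adding effective divisors of degree $p$ and using Lemma \ref{sum}, we find that $H^0(\pi^*G^\vee\otimes L)\neq0$ for \emph{all} $L$ of degree $d+p$. Lemma \ref{window} now gives $d+p-r\nu'>h-t$, and so
$$
r(\mu_d-\nu')>r(g-1)-t^2(g-1)-t\geq r(g-1)-gj^2. \qedhere
$$
\end{proof}

To pass to larger ranks we use the theorem of Mukai and Sakai \cite{MS}: any bundle $T$ of rank $n$ on $Y$ has, for each $0<j<n$, a subbundle $T'$ of rank $j$ with $\mu(T/T')-\mu(T')\leq g$. Equivalently, $\mu(T')\geq\mu(T)-g(1-j/n)$. For $0<n<r$, set
$$
\lambda(n)=\max_{1\leq j\leq n}\Bigl(\frac jn-\frac{j^2}r\Bigr),
$$
where $j$ runs over integers.

\begin{prop}
\label{gap}
Let $0<n<r$. If $V_L$ has a subbundle of rank $n$ and slope $\nu$ for general $L\in\Pic^d(X)$, then $\mu_d-\nu>g\lambda(n)-1$. If it has a quotient bundle of rank $n$ and slope $\nu$ for general $L$, then $\nu-\mu_d>g\lambda(n)-1$. Moreover:
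\begin{enumerate}
\item $\lambda(n)>0$.
\item If $n\leq\sqrt{r/3}$, then $\lambda(n)\geq 2/3$.
\item If $\sqrt{r/3}\leq n\leq 2r/3$, then $\lambda(n)\geq 2r/(9n^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first case, $V_L$ has a subsheaf of rank $j$ and slope at least $\nu-g(1-j/n)$ for each $j\leq n$. Lemma \ref{smallrank} then gives $\mu_d-\nu>g(j/n-j^2/r)-1$. The case of quotients follows from \eqref{dual}.

For (1) take $j=1$, and for (2) take $j=n$. For (3) take $j=\lceil r/(3n)\rceil$. Then $j\leq n$, and $\theta=jn/r$ lies in $[1/3,2/3]$ because $r/(3n)\geq1/2$. Thus $j/n-j^2/r=\theta(1-\theta)r/n^2\geq 2r/(9n^2)$.
\end{proof}

\section{Indecomposability}

\begin{thm}
\label{indec}
If $W$ is a general vector bundle of rank $k$ and degree $d$ on $X$, then $\pi_*W$ is indecomposable.
\end{thm}

\begin{proof}
Let $B$ be a smooth irreducible variety carrying a family of such bundles $W_b$, with surjective Kodaira--Spencer maps. The pairs $(b,\Pi)$, where $\Pi\neq0,1$ is an idempotent endomorphism of $\pi_*W_b$, form a scheme of finite type over $B$. Suppose that it dominates $B$. After replacing $B$ by a variety \'etale over it, we have such an idempotent on the whole family. Fixing a point of $B$, we obtain $V=\pi_*W$ and an idempotent $\Pi\neq0,1$ that extends along every first-order deformation of $W$. This means that
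\begin{equation}
\label{commute}
[\xi,\Pi]=0\ \text{ in } H^1(\SEnd V)\qquad\text{for all }\xi\in H^1(\mathcal A),
\end{equation}
where $\mathcal A=\pi_*\SEnd W\subset\SEnd V$.

Let $y\in Y$ be a point outside the branch locus with $h^0(\O_Y(2y))=1$. Since $g\geq2$, this excludes only finitely many points. Let $z$ be a local coordinate at $y$, let $x\in\pi^{-1}(y)$, and let $e\in\End(W_x)\subset\End(V_y)$ be an idempotent of rank one. Apply \eqref{commute} to the coboundary $\xi$ of $e/z$ in the sequence
$$
0\to\mathcal A\to\mathcal A(y)\to\mathcal A(y)|_y\to0 .
$$
We obtain a section $\psi$ of $(\SEnd V)(y)$ with polar part $[e,\Pi_y]/z$. The function $\tr(\psi^2)$ lies in $H^0(\O_Y(2y))$, so it is constant and its coefficient of $z^{-2}$ vanishes. Writing $f=\tr(e\Pi_y)$, we have $e\Pi_ye=fe$, and therefore
$$
0=\tr\bigl([e,\Pi_y]^2\bigr)=2(f^2-f).
$$

The pairs $(x,e)$ form an irreducible variety, on which $f$ is a regular function. So $f$ is identically $0$ or identically $1$. The identity of $V_y$ is a sum of $rk$ such idempotents $e$, and thus $\tr\Pi$ is $0$ or $rk$. This contradicts $\Pi\neq0,1$.
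\end{proof}

\section{Natural subbundles and their translates}

We now fix $d$ and write $J=\Pic^d(X)$. Let $V$ be the direct image of a Poincar\'e bundle under $X\times J\to Y\times J$. A subbundle $T\subset V$ over a dense open subset of $J$ gives a subbundle $T_L\subset V_L$ for general $L$. We identify two such $T$ if they agree over a smaller open set. The rank, degree and semistability of $T$ refer to those of a general $T_L$.

\begin{dfn}
We call $T$ \emph{natural} if $T_{L\otimes\pi^*N}=T_L\otimes N$ for general $(L,N)\in J\times\Pic^0(Y)$.
\end{dfn}

Intersections and saturated sums of natural subbundles are natural. By uniqueness, so are the subbundles of $V$ given by the Harder--Narasimhan filtrations of $T$ and of $V/T$, for $T$ natural.

\begin{lem}
\label{socle}
If $V_L$ is not stable for general $L\in J$, then there is a natural subbundle $0\neq E\subsetneq V$ that is semistable of slope $\mu_{\max}(V)$.
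\end{lem}

\begin{proof}
Over the geometric generic point of $J$, let $E$ be the socle of $V$, that is, the sum of its stable subsheaves of maximal slope. It is Galois invariant, so it descends and spreads out over an open subset of $J$. It is natural because the socle commutes with twisting. If $E=V$, then the geometric generic fiber is polystable but not stable. A decomposition of it would spread out over a variety \'etale over $J$, contradicting Theorem \ref{indec}.
\end{proof}

The next lemma views the determinant of a canonical subbundle as a map of Picard varieties; a similar device appears in \cite[Section~2]{CLVnormal}.

\begin{lem}
\label{det}
Let $T$ be natural of rank $t$. There is a homomorphism $\alpha:\Pic^0(X)\to\Pic^0(Y)$ with $\alpha\circ\pi^*=[t]$, such that $\det T_{L\otimes M}\cong\det T_L\otimes\alpha(M)$ whenever both sides are defined.
\end{lem}

\begin{proof}
The map $L\mapsto\det T_L$ is a rational map between torsors under abelian varieties. It is therefore a morphism, and a translate of a homomorphism $\alpha$. Naturality gives $\alpha(\pi^*N)=N^{t}$.
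\end{proof}

If $a$ is a divisor of degree zero on $X$, then $V_{L(a)}$ and $V_L$ have the same generic fiber, namely the space of rational sections of $L$. Let $T^a_L\subset V_L$ be the subbundle with the same generic fiber as $T_{L(a)}$. If $T$ is natural, so is this \emph{translate} $T^a$.

\begin{dfn}
A \emph{pair} $(T,U)$ consists of natural subbundles $0\neq T\subset S\subsetneq V$, with $U=V/S$. We write
$$
t=\rk T,\qquad u=\rk U,\qquad \gamma=\mu(U)-\mu(T),
$$
and let $\rho$ be the rank of the map $T_L^{x-x'}\to U_L$ for general $(L,x,x')\in J\times X\times X$.
\end{dfn}

Note that $t+u\leq r$ and $\rho\leq\min(t,u)$, and that $\rho$ does not increase if we shrink $T$ or enlarge $S$. Adding the two inequalities of Proposition \ref{gap} gives, for every pair,
\begin{equation}
\label{pairgap}
\gamma+2>g\max\bigl(\lambda(t),\lambda(u)\bigr).
\end{equation}
The following lemma provides the steps of the Euclidean algorithm.

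\begin{lem}
\label{step}
Let $(T,U)$ be a pair.
\begin{enumerate}
\item We have $\rho\geq1$.
\item If $T$ is semistable and $\rho<u$, there is a pair $(T,U')$, with $U'$ a quotient of $U$ of rank $u'=u-\rho$, such that $u'\gamma'\leq u\gamma+1$.
\item If $U$ is semistable and $\rho<t$, there is a pair $(T',U)$, with $T'\subset T$ of rank $t'=t-\rho$, such that $t'\gamma'\leq t\gamma+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix general points $x,x'$, put $a=x-x'$, and let $L$ be general. Then $y=\pi(x)$ is not a branch point and differs from $\pi(x')$, and both $(L,x)$ and $(L(a),x)$ are general in $J\times X$.

For (1), Lemma \ref{position} gives a local section $\sigma$ of $T_{L(a)}$ near $y$ whose value in $L(a)_x$ is nonzero. If $z$ is a local coordinate at $y$, then $z\sigma$ is a section of $T^a_L$ whose value at $y$ spans the line $L_x$. By the same lemma, this line is not contained in the fiber of $S_L$.

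For (2), let $S'$ be the saturation of $S+T^a$, and let $U'=V/S'$. The sheaf $T_{L(a)}\cap V_{L(-x')}$ is contained in $T_L^a$ and has colength at most one in $T_{L(a)}$. The kernel of its map to $U_L$ has rank $t-\rho$, so by semistability it has degree at most $(t-\rho)\mu(T)$. Its image therefore has degree at least $\rho\mu(T)-1$, and
$$
\deg U'\leq\deg U-\rho\mu(T)+1 .
$$
Subtracting $u'\mu(T)$ from both sides gives the claim.

For (3), let $T'=T\cap S^{-a}$, which has rank $t-\rho$. The sheaf $T_L\cap V_{L(-x)}$ has colength at most one in $T_L$ and is contained in $V_{L(-a)}$. Its image in $U_{L(-a)}$ has rank $\rho$, hence degree at most $\rho\mu(U)$, and the kernel is a subsheaf of $T'_L$ of full rank. Thus $\deg T'\geq\deg T-1-\rho\mu(U)$, as required.
\end{proof}

Neither step is available when $\rho=t=u$. In that case we have another obstruction:

\begin{prop}
\label{terminal}
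If a pair satisfies $\rho=t=u$, then $\deg U-\deg T\geq\lfloor g/2\rfloor$.
\end{prop}

\begin{proof}
Put $q=\lfloor g/2\rfloor$ and fix a general $L$. For effective divisors $Z,Z'$ of degree $q$ on $X$ such that $T_{L(Z-Z')}$ is defined, consider the composite
$$
T_{L(Z-Z')}\hookrightarrow V_{L(Z)}\to V_{L(Z)}/S_L .
$$
It has rank $t$ when $Z-Z'=x-x'$ with $x,x'$ general, and so by semicontinuity it has rank $t$ for general $(Z,Z')$. The target has rank $t$ and determinant $(\det U_L)(\pi_*Z)$. With $\alpha$ as in Lemma \ref{det}, the line bundle
\begin{equation}
\label{effective}
\det U_L\otimes(\det T_L)^{-1}\otimes\O_Y(\pi_*Z)\otimes\alpha(Z'-Z)
\end{equation}
is therefore effective. Its degree is $\deg U-\deg T+q$.

Let $\beta=\Nm_\pi-\alpha$. Since $\alpha\circ\pi^*=[t]$ and $\beta\circ\pi^*=[r-t]$, both $\alpha$ and $\beta$ are surjective. Embedding $X$ in $\Pic^0(X)$ by a base point, we see that the curves $\alpha(X)$ and $\beta(X)$ each generate $\Pic^0(Y)$. As $Z$ and $Z'$ vary, the classes \eqref{effective} fill a dense subset of a translate of the sum of $q$ copies of $\beta(X)$ and $q$ copies of $\alpha(X)$. By Lemma \ref{sum}, this sum has dimension $2q$. Effective classes of degree $n$ form a set of dimension at most $n$, and so $\deg U-\deg T+q\geq2q$.
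\end{proof}

\section{Covers of degree at most $4g-2$}

\begin{thm}
\label{linear}
If $r\leq4g-2$, then $\pi_*L$ is stable for a general line bundle $L$ of any degree.
\end{thm}

The proof uses a variant of the Brill--Noether bound for small slopes \cite{BGN}. Landesman and Litt \cite{LL} use a bound of this kind to control Harder--Narasimhan filtrations in isomonodromic families, and we follow the same strategy.

\begin{lem}
\label{rankbound}
Let $\mathcal H$ be a bundle on $Y$ with no subsheaf of positive degree. If $\mathcal I\subset\mathcal H$ is a subsheaf of rank $c$ such that $H^1(\mathcal I)\to H^1(\mathcal H)$ is zero, then $\rk\mathcal H\geq gc$.
\end{lem}

\begin{proof}
Let $\mathcal G\subset\mathcal H/\mathcal I$ be the subsheaf generated by global sections. The long exact sequence and Riemann--Roch give
$$
h^0(\mathcal G)\geq h^1(\mathcal I)\geq c(g-1)-\deg\mathcal I .
$$
The preimage of $\mathcal G$ in $\mathcal H$ has degree at most $0$, so $\deg\mathcal G\leq-\deg\mathcal I$. Finally, $\mathcal G$ contains a trivial bundle of the same rank, so $h^0(\mathcal G)\leq\rk\mathcal G+\deg\mathcal G$. Together these give $\rk\mathcal G\geq c(g-1)$.
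\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose not. Let $E$ be as in Lemma \ref{socle}, let $s=\rk E$, and put $Q=V/E$. The elements of $\C(X)$ preserving the generic fiber of $E_L$ form a field between $\C(Y)$ and $\C(X)$, which is not $\C(X)$ since $0<s<r$. There are finitely many intermediate fields, so this field is the same for all general $L$. It defines a factorization
$$
X\xrightarrow{\ \pi'\ }Y'\xrightarrow{\ \psi\ }Y,\qquad 1\leq e:=\deg\psi\leq r/2 ,
$$
and $E_L=\psi_*E'_L$ for a family of subbundles $E'_L\subset\pi'_*L$, with quotients $Q'_L$.

Fix a general $L$, and let $\mathcal H=\psi_*\SHom(E'_L,Q'_L)$. This is a subsheaf of $\SHom(E_L,Q_L)$ of rank $s(r-s)/e$. It has no subsheaf of positive degree, because $E_L$ is semistable and $\mu_{\max}(Q_L)\leq\mu(E_L)$. Multiplication defines a map $\pi_*\O_X\to\mathcal H$, whose image $\mathcal I$ has rank $r-e$.

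Since $E'_L$ extends along every first-order deformation of $L$, the map $H^1(\pi_*\O_X)\to H^1(\mathcal H)$ is zero. As $H^1(\pi_*\O_X)$ surjects onto $H^1(\mathcal I)$, Lemma \ref{rankbound} applies, and gives
$$
r^2/4\geq s(r-s)\geq g\,e(r-e)\geq g(r-1).
$$
However, $r^2/4-g(r-1)$ is a convex function of $r$ that equals $1-g<0$ at both $r=2$ and $r=4g-2$. This is a contradiction.
\end{proof}

\section{Covers of degree at most $g^2/40$}

\begin{thm}
\label{quadratic}
If $r\leq g^2/40$, then $\pi_*L$ is stable for a general line bundle $L$ of any degree.
\end{thm}

\begin{proof}
By Theorem \ref{linear} we may assume that $4g-1\leq r\leq g^2/40$, which forces $g\geq160$. Set
$$
m=r/\sqrt g,\qquad w=\sqrt{r/3},
$$
and note that $w/m=\sqrt{g/(3r)}<0.3$. Suppose that the general $V_L$ is not stable.

\medskip
\emph{Step 1: a minimal pair.}
Call a pair $(T,U)$ \emph{admissible} if the following hold:
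\begin{enumerate}
\item[(a)] $T$ and $U$ are semistable.
\item[(b)] $tu\,(\gamma+1/m)\leq r^2/(4m)$.
\item[(c)] Either $\gamma\leq0$ or $\max(t,u)\geq m$.
\end{enumerate}
Such pairs exist: take $T=E$ as in Lemma \ref{socle}, and let $U$ be the last Harder--Narasimhan quotient of $V/E$. Then $\gamma\leq0$ and $tu\leq r^2/4$.

Choose an admissible pair with $t+u$ minimal. Conditions (b) and (c) give
\begin{equation}
\label{budget}
\min(t,u)\,\gamma\leq\frac{r^2}{4m^2}=\frac g4 .
\end{equation}

We claim that $\rho<m$. Suppose that $\rho\geq m$, so that $t,u\geq m$. If $\rho<u$, Lemma \ref{step}(2) gives a pair $(T,U')$ with
$$
u'(\gamma'+1/m)\leq u\gamma+1+(u-\rho)/m\leq u(\gamma+1/m).
$$
This pair satisfies (b). Replacing $U'$ by its last Harder--Narasimhan quotient increases neither $u'$ nor $\gamma'$, and so preserves (b). Since $t\geq m$, the result is admissible, contradicting minimality. In the same way, Lemma \ref{step}(3) rules out $\rho<t$. Thus $\rho=t=u$. But then \eqref{budget} says that $\deg U-\deg T\leq g/4$, contradicting Proposition \ref{terminal}. This proves the claim.

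\medskip
\emph{Step 2: reduction to small rank.}
Assume that $t\leq u$. (If $u<t$, the argument is the same with the roles of $T$ and $U$ exchanged, using part (2) of Lemma \ref{step} in place of part (3).) Keep $U$ fixed, and apply Lemma \ref{step}(3) as many times as possible. We obtain pairs $(T_i,U)$ with $T=T_0\supset T_1\supset\dots\supset T_l$, whose invariants satisfy
$$
t_{i+1}=t_i-\rho_i\quad(i<l),\qquad t_l=\rho_l,\qquad m>\rho_0\geq\rho_1\geq\dots\geq\rho_l\geq1 .
$$
In particular $i\rho_i\leq t_0\leq r$. By \eqref{budget} and the lemma,
\begin{equation}
\label{run}
t_i\gamma_i\leq\frac g4+i\leq\frac g4+\frac r{\rho_i}.
\end{equation}

If $t_0<w$, then \eqref{pairgap} and Proposition \ref{gap}(2) give $\gamma_0>2g/3-2$, whereas $\gamma_0\leq g/4$ by \eqref{budget}. So $t_0\geq w$. Let $i$ be the last index with $t_i\geq w$, and put $n=t_i$. Then
$$
w\leq n<w+\rho_i<1.3\,m<2r/3,
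$$
and in particular $n/\rho_i\leq w+1$.

\medskip
\emph{Step 3: the contradiction.}
Combining \eqref{pairgap}, Proposition \ref{gap}(3) and \eqref{run}, we get
$$
\frac{2gr}9<n^2(\gamma_i+2)\leq\frac{gn}4+\frac{rn}{\rho_i}+2n^2\leq0.325\,gm+r(w+1)+3.38\,m^2 .
$$
Divide by $gr$, and use $g\geq160$ and $r\leq g^2/40$. This gives
$$
\frac29<\frac{0.325}{\sqrt g}+\frac{1}{\sqrt{120}}+\frac1g+\frac{3.38}{40}<0.026+0.092+0.007+0.085=0.21,
$$
which is false.
\end{proof}

\section{Bundles of higher rank}

We complete the proof of Theorem \ref{main}. As in \cite{Beauville}, we reduce to line bundles by means of an \'etale cover of $X$. We pull this cover back from the base, which raises the genus of the target without raising the degree of the map.

\begin{thm}
\label{higher}
Let $k\geq1$ and $g_k=k(g-1)+1$. If $r\leq\max(4g_k-2,\,g_k^2/40)$, then $\pi_*W$ is stable for a general bundle $W$ of rank $k$ and any degree $d$.
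\end{thm}

\begin{proof}
The stack of bundles of rank $k$ and degree $d$ is irreducible and stability is open, so it suffices to find one such $W$.

Factor $\pi$ as $X\to Y_0\to Y$, where the second map is \'etale and the first is surjective on fundamental groups. Choose a connected \'etale cover $Y'\to Y_0$ of degree $k$. Then $X'=X\times_{Y_0}Y'$ is connected, the map $\pi':X'\to Y'$ has degree at most $r$, and $Y'$ has genus at least $g_k$. Let $L'$ be a general line bundle of degree $d$ on $X'$, and let $W$ be its direct image on $X$. Since $X'\to X$ is \'etale, $W$ has rank $k$ and degree $d$.

By Theorems \ref{linear} and \ref{quadratic}, the bundle $\pi'_*L'$ is stable. (This is trivial if $\deg\pi'=1$.) Its direct image under the \'etale map $Y'\to Y$ is $\pi_*W$. This bundle is polystable, since its pullback to a Galois closure is a direct sum of polystable bundles of the same slope. It is also indecomposable, by Theorem \ref{indec} applied to $X'\to Y$. Hence it is stable.
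\end{proof}

\section{Covers of larger degree}
\label{larger}

We end by noting two constraints that a counterexample of any degree would have to satisfy.

\begin{prop}
Suppose that $\pi_*L$ is not stable for general $L\in\Pic^d(X)$, and let $s$ be the rank of the subbundle $E$ of Lemma \ref{socle}.
\begin{enumerate}
\item We have $\min(s,r-s)>\sqrt{2gr}/3$.
\item There is a homomorphism $\Pic^0(X)\to\Pic^0(Y)$ that does not factor through $\Nm_\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=\min(s,r-s)$. Since $\mu(E)\geq\mu_d\geq\mu(V/E)$, Proposition \ref{gap} gives $g\lambda(n)<1$. Part (2) of that proposition excludes $n\leq\sqrt{r/3}$, and part (3) then gives $9n^2>2gr$.

For (2), take the homomorphism $\alpha$ attached to $E$ by Lemma \ref{det}. If $\alpha=\alpha_0\circ\Nm_\pi$, then $[s]=r\alpha_0$. So $s$ kills the $r$-torsion of $\Pic^0(Y)$, which is impossible for $0<s<r$.
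\end{proof}

\end{document}
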